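\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\bR{\mathbb{R}}
\def\bP{\mathbb{P}}
\def\bE{\mathbb{E}}
\def\cB{\mathcal{B}}
\def\cW{\mathcal{W}}
\def\ph{\varphi}
\def\wO{\widetilde{O}}
\newcommand{\vertiii}[1]{{\vert\kern-0.25ex\vert\kern-0.25ex\vert #1 \vert\kern-0.25ex\vert\kern-0.25ex\vert}}
\newcommand{\kb}[2]{\vert #1\rangle\langle #2\vert}

\begin{document}
\title{A short proof of large deviation estimates for mean-field bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the upper and lower large deviation estimates of Rademacher and Seiringer for the mean-field dynamics of a Bose--Einstein condensate. The argument uses no second quantization and reduces to a computation with two particles. It applies to initial data in $H^1$, and its error terms grow exponentially in time instead of double exponentially.
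\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
Let $N\ge2$ bosons start in the product state $\ph^{\otimes N}$, with $\ph\in H^1(\bR^3)$ and $\|\ph\|_2=1$. Their wave function at time $t$ is
\begin{equation}\label{eq:HN}
\psi_{N,t}=e^{-itH_N}\ph^{\otimes N},\qquad H_N=\sum_{j=1}^N-\Delta_{x_j}+\frac1N\sum_{j<k}v(x_j-x_k).
\end{equation}
The potential $v$ is real and even, and for some $D>0$ it obeys
\begin{equation}\label{eq:v}
v^2\le D(1-\Delta).
\end{equation}
This includes the Coulomb potential of either sign. As $N\to\infty$, all but a vanishing fraction of the particles occupy the orbital $\ph_t$ given by the Hartree equation
\begin{equation}\label{eq:hartree}
i\partial_t\ph_t=h_t\ph_t,\qquad h_t=-\Delta+V_t,\qquad V_t=v*|\ph_t|^2,\qquad \ph_0=\ph;
\end{equation}
see for instance \cite{Sp,RoS,KP}. We write $p_t=\kb{\ph_t}{\ph_t}$ and $q_t=1-p_t$.

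\subsection{Main results}
Let $O$ be a bounded self-adjoint operator on $L^2(\bR^3)$. Superscripts indicate the particles on which an operator acts. We are interested in the centered average
\begin{equation}
O_{N,t}=\frac1N\sum_{j=1}^N\wO_t^{(j)},\qquad \wO_t=O-\langle\ph_t,O\ph_t\rangle .
\end{equation}
Its law is $\bP[O_{N,t}\in A]=\langle\psi_{N,t},\chi_A(O_{N,t})\psi_{N,t}\rangle$, and $\bE$ is the corresponding expectation. At $t=0$ the summands are independent and Cram\'er's theorem applies. For $t>0$ they are correlated, but a central limit theorem still holds \cite{BKS,BSS}.

The variance is computed from a linear equation. Let $f_{s;t}$, $0\le s\le t$, solve
\begin{equation}\label{eq:f}
i\partial_sf_{s;t}=h_sf_{s;t}+q_s\big(K_{1,s}f_{s;t}-K_{2,s}\overline{f_{s;t}}\big),\qquad f_{t;t}=q_tO\ph_t=\wO_t\ph_t,
\end{equation}
where $K_{1,s}u=\ph_s\,\big(v*(\overline{\ph_s}u)\big)$ and $K_{2,s}u=\ph_s\,\big(v*(\ph_su)\big)$. The solution stays orthogonal to $\ph_s$ (Lemma \ref{lem:f}), and it is the function denoted by $f_{s;t}$ in \cite{RS}.\footnote{The last term is printed there as $q_sK_{2,s}q_sJf_{s;t}$, with $J$ the complex conjugation. The inner projection has to be read as acting before $J$. This is how the equation is used in the proof of \cite[Lemma 3.4]{RS}, where the projections are dropped.} We set
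\begin{equation}
\sigma_t=\|f_{0;t}\|_2,\qquad m_t=\|\wO_t\|+\|\wO_t\ph_t\|_{H^1}.
\end{equation}
Throughout, the constants $C,C_0,C_1,c$ depend only on $D$ and $\|\ph\|_{H^1}$.

\begin{theorem}\label{thm:ld}
There is a constant $C_1>0$ with the following property. Let $t\ge0$, let $O$ be bounded and self-adjoint with $O\ph_t\in H^1(\bR^3)$, and put $L_t=C_1e^{C_1t}m_t$. If $\sigma_t>0$, then
\begin{itemize}
\item[(i)] for all $x\ge0$,
\begin{equation}
\limsup_{N\to\infty}N^{-1}\log\bP[O_{N,t}>x]\le-\frac{x^2}{2\sigma_t^2}+\frac{L_t^3\,x^3}{\sigma_t^6};
\end{equation}
\item[(ii)] for all $0\le x\le\sigma_t^4/(81L_t^3)$,
\begin{equation}
\liminf_{N\to\infty}N^{-1}\log\bP[O_{N,t}>x]\ge-\frac{x^2}{2\sigma_t^2}-\frac{36\,L_t^{3/2}\,x^{5/2}}{\sigma_t^4}.
\end{equation}
\end{itemize}
\end{theorem}

Rademacher and Seiringer \cite[Theorem 1.1]{RS} proved (i) for small $x$, and (ii), under the assumptions $\ph\in H^4(\bR^3)$ and
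\[
\vertiii{O}=\|(1-\Delta)O(1-\Delta)^{-1}\|<\infty .
\]
In their bounds and in their range for (ii), a quantity $C'e^{e^{C't}}\vertiii{O}^3$ takes the place of $L_t^3$, with $C'$ independent of $t$ and $O$. Theorem \ref{thm:ld} contains their result. Indeed, since $O$ is self-adjoint, $(1-\Delta)^zO(1-\Delta)^{-z}$ has norm $\vertiii{O}$ on both lines $\operatorname{Re}z=\pm1$. By the three-lines theorem its norm is at most $\vertiii{O}$ at $z=0$ and $z=1/2$. As $\|\ph_t\|_{H^1}\le C$ (see \eqref{eq:H1}), we get $m_t\le C\vertiii{O}$ and hence $L_t^3\le Ce^{Ct}\vertiii{O}^3$.

In Section \ref{sec:ld} we deduce Theorem \ref{thm:ld} from the next estimate, which is proved in Section \ref{sec:mgf}.

\begin{theorem}\label{thm:mgf}
The constant $C_1$ can be chosen such that, for $t$, $O$ and $L_t$ as in Theorem \ref{thm:ld}, all $N\ge2$ and all $\lambda\in\bR$,
\begin{equation}\label{eq:mgf}
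\Big|\log\bE\,e^{\lambda NO_{N,t}}-\frac{N\lambda^2\sigma_t^2}{2}\Big|\le NL_t^3|\lambda|^3+L_t|\lambda| .
\end{equation}
\end{theorem}

Dividing by $N$ gives both parts of \cite[Theorem 1.2]{RS}. Taking $\lambda$ of order $N^{-1/2}$ gives the central limit theorem.

The first upper bound of this kind is due to Kirkpatrick, Rademacher and Schlein \cite{KRS}, for $v\in L^1\cap L^\infty$. Their method was extended in \cite{RS} to the potentials \eqref{eq:v} and to lower bounds, and in \cite{R} to ground states. In \cite{KRS,RS} one passes to the Fock space of excitations of \cite{LNSS} and carries out three interpolations. These rely on explicit formulas for conjugations with exponentials of modified field operators, which are applied in turn to each of the six terms of the excitation Hamiltonian.

We keep two ideas from these works. The first is to follow $f_{s;t}$ backwards in time. The second is to absorb errors into a time-dependent multiple of the number of excitations, with one sign for the upper bound \cite{KRS} and the other for the lower bound \cite{RS}. The simplification comes from placing both in a single one-particle operator,
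\[
B_s^\pm=\kb{f_{s;t}}{\ph_s}+\kb{\ph_s}{f_{s;t}}\pm\kappa_sq_s ,
\]
and differentiating $\langle\psi_{N,s},(e^{B_s^\pm})^{\otimes N}\psi_{N,s}\rangle$. All but two tensor factors commute with any given pair interaction, so the derivative involves only one bounded two-particle operator. By the symmetry of Duhamel's formula, this operator is linear in $B_s^\pm$ up to a \emph{cubic} error, which is just what \eqref{eq:mgf} allows. No conjugation has to be evaluated. The linear term is controlled by the basic estimate of Pickl's counting method \cite{P,KP}, whose short proof we include. Without $f_{s;t}$, the quantity we differentiate is an exponential moment of the number of excitations. Such moments were recently bounded in \cite{GRD}, by a Gronwall argument in Fock space.

\section{Proof of Theorem \ref{thm:ld}}\label{sec:ld}

This step is the tilting argument from the proof of Cram\'er's theorem (see \cite{DZ}), used in the same way in \cite[Section 2]{RS}.

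\begin{proof}
Write $\sigma=\sigma_t$, $L=L_t$, $\ell=x/\sigma^2$ and $G(\lambda)=\bE\,e^{\lambda NO_{N,t}}$.

\textbf{Upper bound (i):} Apply \eqref{eq:mgf} to Markov's inequality $\bP[O_{N,t}>x]\le e^{-N\ell x}G(\ell)$.

\textbf{Lower bound (ii):} The case $x=0$ follows from the case $x>0$ by monotonicity. For $x>0$ define $\delta>0$ by $\sigma^2\delta^2=81L^3\ell^3$. The restriction on $x$ says that $\delta\le\ell$. Put $\lambda=\ell+\delta$ and $x'=\sigma^2(\lambda+\delta)$, and note that $x=\sigma^2(\lambda-\delta)$. Distinguishing the cases $x<y\le x'$, $y\le x$ and $y>x'$, we see that
\[
e^{N\lambda y}\le e^{N\lambda x'}\chi_{(x,\infty)}(y)+e^{N\lambda y+N\delta(x-y)}+e^{N\lambda y+N\delta(y-x')}
\]
for all $y\in\bR$. Therefore
\begin{equation}\label{eq:tilt}
G(\lambda)\le e^{N\lambda x'}\,\bP[O_{N,t}>x]+e^{N\delta x}G(\lambda-\delta)+e^{-N\delta x'}G(\lambda+\delta).
\end{equation}
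By \eqref{eq:mgf} and $\lambda\le2\ell$, the left side is at least $\exp\big(N[\sigma^2\lambda^2/2-8L^3\ell^3]-O(1)\big)$ as $N\to\infty$. By \eqref{eq:mgf} and $\lambda+\delta\le3\ell$, each of the last two terms is at most
\[
\exp\big(N[\sigma^2(\lambda^2-\delta^2)/2+27L^3\ell^3]+O(1)\big).
\]
Since $81/2-27>8$, these two terms are exponentially smaller than the left side. Hence
\begin{align*}
\liminf_{N\to\infty}N^{-1}\log\bP[O_{N,t}>x]&\ge\frac{\sigma^2\lambda^2}2-8L^3\ell^3-\lambda x'\\
&=-\frac{\sigma^2\ell^2}2-2\sigma^2\ell\delta-\Big(\frac32+\frac8{81}\Big)\sigma^2\delta^2
\ge-\frac{\sigma^2\ell^2}2-4\sigma^2\ell\delta .
\end{align*}
Inserting the values of $\ell$ and $\delta$ gives (ii).
\end{proof}

\section{Proof of Theorem \ref{thm:mgf}}\label{sec:mgf}

Equation \eqref{eq:f} is real-linear, so replacing $O$ by $\lambda O$ multiplies $\sigma_t$ and $m_t$ by $|\lambda|$. It therefore suffices to treat $\lambda=1$. We fix $t$ and write $f_s=f_{s;t}$. The time index is omitted when only one time $s\in[0,t]$ is involved.

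\subsection{Bounds on $\ph_s$ and $f_{s;t}$}
By the Cauchy--Schwarz inequality and the translates of \eqref{eq:v},
\begin{equation}\label{eq:conv}
\|v*(u_1u_2)\|_\infty\le\sqrt D\,\|u_1\|_{H^1}\|u_2\|_2 .
\end{equation}
Apply this also to both terms of $\nabla\big(v*(u_1u_2)\big)=v*(u_1\nabla u_2)+v*(u_2\nabla u_1)$, each time with the differentiated factor in $L^2$. This gives
\begin{equation}\label{eq:tri}
\big\|\big(v*(u_1u_2)\big)u_3\big\|_{H^1}\le C\|u_1\|_{H^1}\|u_2\|_{H^1}\|u_3\|_{H^1}.
\end{equation}
Thus the nonlinearity in \eqref{eq:hartree} is locally Lipschitz on $H^1$. As is standard (see \cite{Caz}), the local solution conserves the $L^2$-norm and the energy $\|\nabla\ph_s\|_2^2+\frac12\langle\ph_s,V_s\ph_s\rangle$. Since $\|V_s\|_\infty\le\sqrt D\|\ph_s\|_{H^1}$, the solution is global and continuous in $H^1$, with
\begin{equation}\label{eq:H1}
\|\ph_s\|_{H^1}+\|V_s\|_\infty\le C\qquad\text{for all }s .
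\end{equation}
We write \eqref{eq:f} as
\begin{equation}\label{eq:r}
\partial_sf_s=-ih_sf_s+r_s,\qquad r_s=-iq_s\big(K_{1,s}f_s-K_{2,s}\overline{f_s}\big).
\end{equation}

\begin{lemma}\label{lem:f}
Equation \eqref{eq:f} has a unique solution in $C([0,t];H^1)$. It satisfies
\[
\langle\ph_s,f_s\rangle=0,\qquad\|f_s\|_{H^1}\le m_te^{C(t-s)},\qquad\|r_s\|_{H^1}\le C\|f_s\|_{H^1}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:tri} and \eqref{eq:H1}, the operators $V_s$, $K_{1,s}$, $K_{2,s}$ and $q_s$ on $H^1$ are uniformly bounded and norm continuous in $s$. This gives the last bound. It also shows that \eqref{eq:f} is a uniformly bounded perturbation of the free Schr\"odinger equation, whose flow is isometric on $H^1$. Existence, uniqueness and the bound on $f_s$ then follow from Duhamel's formula and Gronwall's lemma. Finally, $\partial_s\langle\ph_s,f_s\rangle=\langle\ph_s,r_s\rangle=0$ and $\langle\ph_t,f_t\rangle=0$.
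\end{proof}

\subsection{Excitations of the condensate}
The following lemma is the only estimate in which the bosonic symmetry plays an essential role. It is an abstract form of the bound used in \cite{P,KP}.

\begin{lemma}\label{lem:count}
Let $M$ be a bounded self-adjoint two-particle operator such that $M(\ph_s\otimes\ph_s)$ lies in the range of $q_s\otimes q_s$. Then every symmetric $\xi\in L^2(\bR^{3N})$ satisfies
\[
|\langle\xi,M^{(12)}\xi\rangle|\le4\|M\|\big(\|q_s^{(1)}\xi\|^2+N^{-1}\|\xi\|^2\big).
\]
\end{lemma}

\begin{proof}
Let $\|\xi\|=1$ and $\alpha=\|q^{(1)}\xi\|^2$. Put $Q=1-p\otimes p$ and $T=M(p\otimes p)$. By assumption $T=(q\otimes q)T$, so that
\[
M=QMQ+T+T^* .
\]
Since $Q\le q^{(1)}+q^{(2)}$, the first term contributes at most $2\alpha\|M\|$. For distinct $j,k\ge2$ we have $T^{(1j)}=q^{(j)}T^{(1j)}$, and $q^{(j)}$ commutes with $T^{(1k)}$. Hence
\[
|\langle T^{(1j)}\xi,T^{(1k)}\xi\rangle|=|\langle T^{(1j)}q^{(k)}\xi,T^{(1k)}q^{(j)}\xi\rangle|\le\alpha\|M\|^2 .
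\]
For $j=k$ the left side is at most $\|M\|^2$. By the symmetry of $\xi$ and the Cauchy--Schwarz inequality,
\[
|\langle\xi,T^{(12)}\xi\rangle|=\Big|\Big\langle q^{(1)}\xi,\frac1{N-1}\sum_{j=2}^NT^{(1j)}\xi\Big\rangle\Big|
\le\|M\|\sqrt{\alpha\Big(\alpha+\frac1{N-1}\Big)}\le\|M\|\Big(\alpha+\frac1N\Big).\qedhere
\]
\end{proof}

Let $v_{12}$ be multiplication by $v(x_1-x_2)$. Put $\mu=\langle\ph_s,V_s\ph_s\rangle$ and
\[
W=v_{12}-V^{(1)}-V^{(2)}+\mu .
\]
Since $p^{(2)}v_{12}p^{(2)}=V^{(1)}p^{(2)}$ and $pVp=\mu p$, and likewise with the two particles exchanged,
\begin{equation}\label{eq:pWp}
p^{(1)}Wp^{(1)}=p^{(2)}Wp^{(2)}=0 .
\end{equation}
In terms of $W$ the Hamiltonian reads
\begin{equation}\label{eq:split}
H_N=\sum_{j=1}^Nh^{(j)}+\cW-\frac{N\mu}2,\qquad\cW=\frac1{N-1}\sum_{j<k}\big(W-N^{-1}v_{12}\big)^{(jk)} .
\end{equation}

For a constant $c\ge1$ to be chosen, and for either sign, we define
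\begin{equation}\label{eq:B}
B_s^\pm=\kb{f_s}{\ph_s}+\kb{\ph_s}{f_s}\pm\kappa_sq_s,\qquad\kappa_s=m_te^{c(t-s)} .
\end{equation}
We often drop the sign from the notation. Let $U_s$ be the unitary propagator of $h_s$, with $U_0=1$. Then $U_s^*\ph_s=\ph$, and $\partial_s(U_s^*f_s)=U_s^*r_s$ by \eqref{eq:r}. Consequently, in operator norm,
\begin{equation}\label{eq:B'}
\partial_s(U_s^*B_sU_s)=U_s^*B_s'U_s,\qquad B_s':=\kb{r_s}{\ph_s}+\kb{\ph_s}{r_s}\mp c\kappa_sq_s .
\end{equation}
On the two-particle space we set
\begin{equation}\label{eq:Y}
X=B^{(1)}+B^{(2)},\qquad Y=B'^{(1)}+B'^{(2)}+i\big[W-N^{-1}v_{12},X\big].
\end{equation}
The commutator is defined on $H^1(\bR^6)$, because $B$ is bounded on $H^1(\bR^3)$ as well as on $L^2(\bR^3)$. By \eqref{eq:split}, the Heisenberg derivative of $\sum_jB^{(j)}$ is $(N-1)^{-1}\sum_{j<k}Y^{(jk)}$. The next lemma says that this derivative essentially has a sign.

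\begin{lemma}\label{lem:Y}
One can choose $c$ such that the following holds for all $s\in[0,t]$ and both signs. We have $\|f_s\|_{H^1}\le\kappa_s$, the operator $Y$ extends to a bounded self-adjoint operator with $\|Y\|\le C\kappa_s$, and for every symmetric $\xi\in L^2(\bR^{3N})$,
\begin{equation}\label{eq:sign}
\pm\langle\xi,Y^{(12)}\xi\rangle\le C\kappa_sN^{-1}\|\xi\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:f} we have $\|f\|_{H^1}\le\kappa$ and $\|r\|_2\le C\kappa$ for all large $c$. The constants below do not depend on $c$ until $c$ is fixed.

The self-adjoint operator $F=B\mp\kappa=\kb f\ph+\kb\ph f\mp\kappa p$ maps $L^2$ to $H^1$ with norm at most $C\kappa$. Hence $\|v_{12}F^{(j)}\|\le C\kappa$ for $j=1,2$, by \eqref{eq:v}. The same bound holds for the adjoint, and so
\[
\|[v_{12},X]\|=\|[v_{12},F^{(1)}+F^{(2)}]\|\le C\kappa .
\]
Now write
\begin{equation}\label{eq:YM}
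Y=M\mp c\kappa\big(q^{(1)}+q^{(2)}\big)-\frac iN[v_{12},X],\qquad M=\sum_{j=1}^2\big(\kb r\ph+\kb\ph r\big)^{(j)}+i[W,X].
\end{equation}
By the above and \eqref{eq:H1}, $M$ is self-adjoint and $\|M\|\le C_0\kappa$.

We check that Lemma \ref{lem:count} applies to $M$. By \eqref{eq:pWp}, the vector $g=W(\ph\otimes\ph)$ is annihilated by $p^{(1)}$ and $p^{(2)}$, and therefore $g=(q\otimes q)v_{12}(\ph\otimes\ph)$. Since $r\perp\ph$ and $B\ph=f$,
\[
M(\ph\otimes\ph)=r\otimes\ph+\ph\otimes r+iW(f\otimes\ph)+iW(\ph\otimes f)-iB^{(1)}g-iB^{(2)}g .
\]
The projection $p^{(2)}$ annihilates the second, third and fifth terms. For the fourth term, \eqref{eq:pWp} and $f\perp\ph$ give
\[
p^{(2)}W(\ph\otimes f)=(q\otimes p)W(\ph\otimes f)=(q\otimes p)v_{12}(\ph\otimes f)=(qK_1f)\otimes\ph .
\]
For the sixth term, $pB=\kb\ph f$ and $qf=f$ give
\[
p^{(2)}B^{(2)}g=\big(q\otimes\kb\ph f\big)v_{12}(\ph\otimes\ph)=(qK_2\overline f)\otimes\ph .
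\]
Thus, by the definition \eqref{eq:r} of $r$,
\[
p^{(2)}M(\ph\otimes\ph)=\big(r+iqK_1f-iqK_2\overline f\big)\otimes\ph=0 .
\]
As $M$ commutes with the exchange of the two particles, also $p^{(1)}M(\ph\otimes\ph)=0$.

Lemma \ref{lem:count} and \eqref{eq:YM} now yield
\[
\pm\langle\xi,Y^{(12)}\xi\rangle\le(4C_0-2c)\kappa\|q^{(1)}\xi\|^2+C\kappa N^{-1}\|\xi\|^2 .
\]
We fix $c\ge2C_0$ and obtain \eqref{eq:sign}. The bound on $\|Y\|$ follows from \eqref{eq:YM}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mgf}}
With $c$ as in Lemma \ref{lem:Y} we have $\|B_s^\pm\|\le3\kappa_s\le3\kappa_0$. Define
\begin{equation}
Z^\pm(s)=\big\langle\psi_{N,s},(e^{B_s^\pm})^{\otimes N}\psi_{N,s}\big\rangle>0 .
\end{equation}
We first compare $\bE\,e^{NO_{N,t}}$ with $Z^\pm(t)$, and then $Z^\pm(t)$ with $Z^\pm(0)$.

\begin{lemma}\label{lem:final}
If $\kappa_0\le1/3$, then $\pm\big(\log\bE\,e^{NO_{N,t}}-\log Z^\pm(t)\big)\le CN\kappa_0^3$.
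\end{lemma}

\begin{proof}
The exponential is not operator monotone, but its Pad\'e approximant
\[
\rho(y)=\frac{2+y}{2-y}=\frac4{2-y}-1
\]
is so on $[-1,1]$, because inversion reverses the order of strictly positive operators. Moreover $|\log\rho(y)-y|\le|y|^3$ on this interval. For self-adjoint $S\le T$ of norm at most $b\le1$, it follows that
\[
e^S\le e^{b^3}\rho(S)\le e^{b^3}\rho(T)\le e^{2b^3}e^T .
\]
Tensor powers preserve the order of positive operators, so $(e^S)^{\otimes N}\le e^{2Nb^3}(e^T)^{\otimes N}$.

Since $\wO_t=\kb{f_t}{\ph_t}+\kb{\ph_t}{f_t}+q_t\wO_tq_t$ and $\kappa_t=m_t\ge\|\wO_t\|$, we have $B_t^-\le\wO_t\le B_t^+$. The claim follows with $b=3\kappa_0$, because $e^{NO_{N,t}}=(e^{\wO_t})^{\otimes N}$.
\end{proof}

\begin{lemma}\label{lem:prop}
If $\kappa_0\le1/3$, then $\pm\big(\log Z^\pm(t)-\log Z^\pm(0)\big)\le C(N\kappa_0^3+\kappa_0)$.
\end{lemma}

\begin{proof}
Put $\cB=\sum_jB^{(j)}$, so that $Z=\langle\psi_{N,s},e^{\cB}\psi_{N,s}\rangle$. By \eqref{eq:v}, the form domain of $H_N$ is the symmetric subspace of $H^1(\bR^{3N})$, so $\psi_{N,s}$ is continuous in $H^1$. Also by \eqref{eq:v}, $\cW$ is bounded from $H^1$ to $L^2$. It follows from \eqref{eq:split} that $(U_s^*)^{\otimes N}\psi_{N,s}$ is continuously differentiable in $L^2$, with derivative $-i(U_s^*)^{\otimes N}(\cW-N\mu/2)\psi_{N,s}$.

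We differentiate $Z$ in this interaction picture, using \eqref{eq:B'}. Apply Duhamel's formula both to the derivative of $e^{\cB}$ and to $[\cW,e^{\cB}]$; the latter is legitimate because $\cB$ is bounded on $H^1$. The result is
\[
\partial_sZ=\int_0^1\Big\langle\psi_{N,s},\,e^{\theta\cB}\Big(\sum_{j=1}^NB'^{(j)}+i[\cW,\cB]\Big)e^{(1-\theta)\cB}\psi_{N,s}\Big\rangle\,d\theta .
\]
The operator in parentheses equals $(N-1)^{-1}\sum_{j<k}Y^{(jk)}$. The vector $\xi=e^{\cB/2}\psi_{N,s}$ is symmetric with $\|\xi\|^2=Z$, and $B^{(j)}$ commutes with $Y^{(12)}$ for $j\ge3$. Shifting $\theta$ by $1/2$, we therefore get
\begin{equation}\label{eq:dZ}
\partial_sZ=\frac N2\int_{-1/2}^{1/2}\big\langle\xi,\big(e^{\theta X}Ye^{-\theta X}\big)^{(12)}\xi\big\rangle\,d\theta .
\end{equation}
Since $\|X\|\le6\kappa_s\le2$ and $\|Y\|\le C\kappa_s$, Taylor's formula gives
\[
\big\|e^{\theta X}Ye^{-\theta X}-Y-\theta[X,Y]\big\|\le C\|X\|^2\|Y\|\le C\kappa_s^3
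\]
for $|\theta|\le1/2$. The term linear in $\theta$ integrates to zero in \eqref{eq:dZ}. With \eqref{eq:sign} we conclude that
\[
\pm\partial_sZ^\pm(s)\le C\big(N\kappa_s^3+\kappa_s\big)Z^\pm(s).
\]
Divide by $Z^\pm(s)$ and integrate over $[0,t]$, using $\kappa_s=\kappa_0e^{-cs}\le\kappa_0e^{-s}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mgf}]
Suppose first that $\kappa_0\le1/3$. At time zero the state is a product, so $Z^\pm(0)=\langle\ph,e^{B_0^\pm}\ph\rangle^N$. As $B_0^\pm\ph=f_{0;t}$ is orthogonal to $\ph$,
\[
\big|\langle\ph,e^{B_0^\pm}\ph\rangle-1-\sigma_t^2/2\big|\le C\kappa_0^3 .
\]
Here $\langle\ph,e^{B_0^\pm}\ph\rangle\ge1$ by Jensen's inequality, and $\sigma_t\le\kappa_0$. Hence $|\log Z^\pm(0)-N\sigma_t^2/2|\le CN\kappa_0^3$. Combining this with Lemmas \ref{lem:final} and \ref{lem:prop} for both signs, we obtain
\begin{equation}\label{eq:end}
\big|\log\bE\,e^{NO_{N,t}}-N\sigma_t^2/2\big|\le C(N\kappa_0^3+\kappa_0).
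\end{equation}
If $\kappa_0>1/3$, then \eqref{eq:end} is immediate from $\|O_{N,t}\|\le\kappa_0$ and $\sigma_t\le\kappa_0$. Since $\kappa_0=m_te^{ct}$, the bound \eqref{eq:end} is \eqref{eq:mgf} for $\lambda=1$, with $C_1=\max\{c,C\}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKS} G. Ben Arous, K. Kirkpatrick and B. Schlein, \emph{A central limit theorem in many-body quantum dynamics}, Comm. Math. Phys. \textbf{321} (2013), 371--417.

\bibitem{BSS} S. Buchholz, C. Saffirio and B. Schlein, \emph{Multivariate central limit theorem in quantum dynamics}, J. Stat. Phys. \textbf{154} (2014), 113--152.

\bibitem{Caz} T. Cazenave, \emph{Semilinear Schr\"odinger equations}, Courant Lecture Notes in Mathematics 10, Amer. Math. Soc., 2003.

\bibitem{DZ} A. Dembo and O. Zeitouni, \emph{Large deviations techniques and applications}, 2nd ed., Springer, 1998.

\bibitem{GRD} M. G. Ginzburg, S. Rademacher and G. De Palma, \emph{Exponential concentration of fluctuations in mean-field boson dynamics}, arXiv:2602.16658 (2026).

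\bibitem{KRS} K. Kirkpatrick, S. Rademacher and B. Schlein, \emph{A large deviation principle in many-body quantum dynamics}, Ann. Henri Poincar\'e \textbf{22} (2021), 2595--2618.

\bibitem{KP} A. Knowles and P. Pickl, \emph{Mean-field dynamics: singular potentials and rate of convergence}, Comm. Math. Phys. \textbf{298} (2010), 101--138.

\bibitem{LNSS} M. Lewin, P. T. Nam, S. Serfaty and J. P. Solovej, \emph{Bogoliubov spectrum of interacting Bose gases}, Comm. Pure Appl. Math. \textbf{68} (2015), 413--471.

\bibitem{P} P. Pickl, \emph{A simple derivation of mean field limits for quantum systems}, Lett. Math. Phys. \textbf{97} (2011), 151--164.

\bibitem{R} S. Rademacher, \emph{Large deviations for the ground state of weakly interacting Bose gases}, Ann. Henri Poincar\'e \textbf{26} (2025), 1239--1289.

\bibitem{RS} S. Rademacher and R. Seiringer, \emph{Large deviation estimates for weakly interacting bosons}, J. Stat. Phys. \textbf{188} (2022), article 9. Numbering refers to arXiv:2112.01999.

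\bibitem{RoS} I. Rodnianski and B. Schlein, \emph{Quantum fluctuations and rate of convergence towards mean field dynamics}, Comm. Math. Phys. \textbf{291} (2009), 31--61.

\bibitem{Sp} H. Spohn, \emph{Kinetic equations from Hamiltonian dynamics: Markovian limits}, Rev. Mod. Phys. \textbf{52} (1980), 569--615.

\end{thebibliography}

\end{document}
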